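# Bayesian stacking without a true model: Some priors are (always) safe

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hierarchical stacking combines $K$ predictive models with input-dependent weights, which it estimates by their posterior mean. We study what this use of Bayes' rule guarantees when the fitted models and the truth are arbitrary. The expected likelihood ratio of a given weight function against the stacked prediction is at most $1+D/(n+1)$ for all exchangeable data if and only if the prior is $D$-unimodal about that function. As a result, adding $K$ parameters to any prior limits its expected log-score loss against the best constant weights to $K/(n+1)$, however many cells or features it has. For one such prior, the ordinary posterior mean also competes with every member of a countable list of convex classes, with leading constant one and at a cost of order $(\log n)/n$ per dimension. We prove that no prior avoids this logarithm, although a simple non-Bayesian rule does.

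## 1. Introduction

Models are usually combined because none of them is believed, so a guarantee for the combination should not require a correct model. Consider observations $z_i=(x_i,y_i)$, $i=1,\dots,n$, and $K\ge2$ predictive densities $p_k(y|x)$. Stacking (Wolpert, 1992; Yao et al., 2018) mixes these densities with weights from the simplex $\mathcal S_K$. Hierarchical stacking (Yao et al., 2021) uses a weight function $\mathbf w:\mathcal X\to\mathcal S_K$, giving
$$p_{\mathbf w}(z)=\sum_{k=1}^K w_k(x)\,p_k(y|x).$$
It places a prior $\Pi$ on $\mathbf w$ and predicts with the posterior mean
$$\bar{\mathbf w}_n=\frac1Z\int\mathbf w\,\Lambda(\mathbf w)\,d\Pi,\qquad \Lambda(\mathbf w)=\prod_{i=1}^np_{\mathbf w}(z_i),\qquad Z=\int\Lambda\,d\Pi. \tag{1}$$
When $x$ labels one of $J$ cells, the prior is meant to find a compromise between *complete pooling*, with one weight vector for all cells, and *no pooling*, with a separate vector for each.

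Yao et al. (2021) bound the gain from varying weights when the best weights are known. Their theory does not cover the estimate (1), and there is reason for caution: the mixture likelihood is misspecified, and misspecified posteriors can predict badly (Grünwald and van Ommen, 2017). Which priors make (1) reliable? And can a prior learn the right amount of pooling?

Section 2 introduces the priors, and Section 3 states the theorems. Section 4 discusses earlier work, and Section 5 gives examples. The proofs are in the appendix. There are two main contributions, one for each question.

- **We characterize the safe priors.** A geometric condition on the prior is equivalent to a finite-sample prediction bound, with the same constant on both sides. Any hierarchical prior can be modified to satisfy it.
- **We find the price of learning the amount of pooling by Bayes' rule.** It is a factor of order $\log n$. One prior attains this price, and no prior improves on it, even if it is tailored to the models and the sample size.

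## 2. Priors for stacking weights

### 2.1. Setting

We treat $p_1,\dots,p_K$ as fixed. This is the two-stage formulation by which Yao et al. (2021, Section 2.2) justify their likelihood: the models are fitted on separate data, on which we condition. We only require that $s(z)=\sum_kp_k(y|x)$ be positive and finite at the observations. The densities may have different supports and unbounded ratios.

For independent and identically distributed (IID) data with a future observation $\tilde z$, write
$$\mathrm{elpd}(\mathbf w)=\mathrm E\log\frac{p_{\mathbf w}(\tilde z)}{s(\tilde z)}\in[-\infty,0].$$
Dividing by $s$ makes the expected log predictive density well defined without affecting comparisons.

We assume that, at each input, all $K$ weights are positive with prior probability one, so that $Z>0$. Softmax priors have this property. Theorem 4 does not need it.

A *convex class* is a nonempty compact convex set of weight functions in a finite-dimensional vector space. Its *flat prior* is normalized Lebesgue measure on it.

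### 2.2. Unimodal priors

Let $\mathbf u$ be a weight function and $D\ge0$. Following Olshen and Savage (1970), call $\Pi$ *$D$-unimodal about $\mathbf u$* if
$$\int f\big(\mathbf u+t(\mathbf w-\mathbf u)\big)\,d\Pi(\mathbf w)\le t^{-D}\int f\,d\Pi,\qquad 0<t\le1, \tag{2}$$
for every measurable $f\ge0$ that depends on the weights at finitely many inputs. Thus shrinking a prior draw toward $\mathbf u$ by the factor $t$ raises no probability by more than the factor $t^{-D}$.

The following criterion covers all the cases we need. Let $\mathbf w$ be an affine function of a parameter $\theta$ in a $d$-dimensional compact convex set, and let $\theta$ have density $\pi$. If
$$\pi\big(\theta^\circ+t(\theta-\theta^\circ)\big)\ge t^b\,\pi(\theta)\quad\text{for all }\theta\text{ and }0<t\le1, \tag{3}$$
then the prior is $(d+b)$-unimodal about $\mathbf w(\theta^\circ)$. This follows by a change of variables with Jacobian $t^d$. In particular, a flat prior in dimension $d$ is $d$-unimodal about every member of its class.

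### 2.3. Anchoring a hierarchical prior

Let $\Pi_0$ be any distribution on weight functions, such as a hierarchical normal, Gaussian process or neural network prior passed through a softmax. Its *anchored* version is the law of
$$w_k(x)=\mu_k+\sigma v_k(x),\qquad(\mu_1,\dots,\mu_K,\sigma)\sim\mathrm{Dirichlet}(1,\dots,1),\qquad \mathbf v\sim\Pi_0, \tag{4}$$
with $\mathbf v$ independent of $(\mu,\sigma)$. The share $\sigma$ of the total weight is allowed to depend on the input, and $\sigma=0$ is complete pooling. All parameters are inferred jointly by (1).

## 3. When Bayesian stacking is safe and what it pays to adapt

### 3.1. The safe priors are the unimodal priors

A weight function $\mathbf w$ is optimal in a convex class exactly when $\mathrm E[p_{\mathbf u}(\tilde z)/p_{\mathbf w}(\tilde z)]\le1$ for all $\mathbf u$ in the class (Bell and Cover, 1980). We ask when the posterior mean nearly satisfies this inequality. Let $\bar{\mathbf w}_{-i}$ be the posterior mean computed without observation $i$.

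**Theorem 1.** *For a prior $\Pi$, a weight function $\mathbf u$ and $D\ge0$, the following are equivalent.*

*(a) $\Pi$ is $D$-unimodal about $\mathbf u$.*

*(b) For every list of models, every $N\ge1$ and every data set $z_1,\dots,z_N$,*
$$\sum_{i=1}^N\frac{p_{\mathbf u}(z_i)}{p_{\bar{\mathbf w}_{-i}}(z_i)}\le N+D. \tag{5}$$

*(c) For every list of models, every $n\ge0$ and every exchangeable law of $(z_1,\dots,z_n,\tilde z)$,*
$$\mathrm E\,\frac{p_{\mathbf u}(\tilde z)}{p_{\bar{\mathbf w}_n}(\tilde z)}\le1+\frac D{n+1}. \tag{6}$$

For IID data, (6) and Jensen's inequality give
$$\mathrm E\,\mathrm{elpd}(\bar{\mathbf w}_n)\ge\mathrm{elpd}(\mathbf u)-\log\Big(1+\frac D{n+1}\Big). \tag{7}$$
Inequality (6) also controls the worst test points. By Markov's inequality, the stacked log score falls more than $a$ below that of $\mathbf u$ with probability at most $(1+D/(n+1))e^{-a}$.

For constant weights with a flat prior, $D=K-1$. No method has a smaller constant in (6). Indeed, if the models are point masses and the truth is $p_{\mathbf u}$, the left side is one plus the $\chi^2$ risk of estimating a distribution on $K$ points. The minimax value of that risk is $(1+o(1))(K-1)/n$ as $n\to\infty$ (Kamath et al., 2015).

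### 3.2. Letting the weights vary costs almost nothing

The number $D$ can be far smaller than the number of parameters.

**Theorem 2.** *Let $\Pi$ be the anchored version of any prior $\Pi_0$. Then (5) and (6) hold with $D=K$ for every constant $\mathbf u$. In particular, for all models, all IID data and all $n$,*
$$\mathrm E\,\mathrm{elpd}(\bar{\mathbf w}_n)\ge\max_{\mathbf u\in\mathcal S_K}\mathrm{elpd}(\mathbf u)-\frac K{n+1}.$$
*On every data sequence, the sum of the first $n$ one-step-ahead log scores under $\Pi$ is at least the corresponding sum under $\Pi_0$ minus $K\log(n+1)$.*

Moving from constant weights to an arbitrarily rich weight model therefore changes the guarantee from $K-1$ to $K$. No condition on entropy, prior mass or cell sizes is needed. The last statement shows that anchoring keeps, in cumulative score, almost all that the original prior gains.

### 3.3. One posterior for all levels of pooling

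We next compete with varying weights at a given sample size. Let $\mathcal W_1,\mathcal W_2,\dots$ be a finite or countable list of convex classes with dimensions $d_m$. They need not be nested. Choose $L_m$ with $\sum_me^{-L_m}\le1$, and put
$$\kappa_m=d_m+1+L_m,\qquad\lambda=\log(n+K+1).$$
For a finite index set $S$, let $\kappa_S=\sum_{m\in S}\kappa_m$ and let $\mathcal W_S$ be the convex hull of $\bigcup_{m\in S}\mathcal W_m$. The class $\mathcal W_\emptyset$ consists of the equal-weight function.

Define $\Pi_0$ by drawing $S$ with probability $q_S\propto\exp(-A\lambda\kappa_S)$, where $A=600$, and then drawing $\mathbf v$ from the flat prior on $\mathcal W_S$.

**Theorem 3.** *Let $n\ge2$ and let $\Pi$ be the anchored version of this prior. For all models and all IID data, every finite $T$, every $\mathbf u\in\mathcal W_T$ and every $\tau>0$, with probability at least $1-2e^{-\tau}$,*
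$$\mathrm{elpd}(\bar{\mathbf w}_n)\ge\mathrm{elpd}(\mathbf u)-C\,\frac{\lambda\,(K+\kappa_T+\log\lambda+\tau)}n. \tag{8}$$
*Here $C$ is an absolute constant.*

The estimate is the ordinary posterior mean, with no tempering and no averaging over sample sizes. The approximation error of $\mathbf u$ enters with constant one. Theorem 2 applies to the same posterior.

### 3.4. No prior removes the logarithm

Compared with (7), the bound (8) has an extra factor $\lambda$. This factor is necessary. For IID data from $P$, define
$$\mathrm{regret}(P)=\sup_{\mathbf w}\mathrm{elpd}(\mathbf w)-\mathrm E\,\mathrm{elpd}(\bar{\mathbf w}_n),$$
where the supremum is over all weight functions. With $J$ cells and three models, no pooling with a flat prior has regret at most $2J/(n+1)$ for every $P$, by (7).

**Theorem 4.** *There are three fixed models, with densities between $1/2$ and $2$, and absolute constants $c,c',\nu_0>0$ with the following property. Let $x$ be uniform on $J$ cells, let $n\ge\nu_0J$, and let $\Pi$ be any prior on $\mathcal S_3^J$, possibly depending on $n$. If*
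$$\mathrm{regret}(P)\le c\,\frac Jn\quad\text{whenever $y$ is independent of $x$ under $P$},$$
*then there is a distribution $P$ with*
$$\mathrm{regret}(P)\ge c'\,\frac Jn\log\frac nJ .$$

A prior that improves on the no-pooling bound by a large constant factor when the cells are identical must therefore lose to no pooling by an unbounded factor elsewhere. Appendix A explains the mechanism. Other procedures do not face this tradeoff.

**Theorem 5.** *In the setting of Section 3.3, there is an estimate $\hat{\mathbf w}$ such that, for all models and all IID data,*
$$\mathrm E\,\mathrm{elpd}(\hat{\mathbf w})\ge\sup_m\Big\{\max_{\mathbf u\in\mathcal W_m}\mathrm{elpd}(\mathbf u)-\frac{2\kappa_m}{n+1}\Big\}.$$

This is a corollary of Theorem 1 and the progressive mixture rule. The estimate uses Bayes' rule within each class and weights the classes by their predictions on the second half of the sample. In the setting of Theorem 4, take the complete-pooling and no-pooling classes with $L_m=\log2$. The regret is then at most $8/n$ for identical cells and at most $(4J+4)/n$ in all cases.

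## 4. Related literature

Le and Clarke (2017) justify stacking asymptotically. Wakayama and Sugasawa (2024) give an oracle inequality for penalized covariate-dependent stacking under squared error, with bounded Lipschitz predictors. For the log score with arbitrary densities, the closest work is Compton et al. (2026). They obtain the rate $K/n$ by a covering construction when the truth is a mixture of the models, and bounds with additional logarithmic factors under misspecification. Our subject is the posterior mean itself, under general priors on varying weights.

With constant weights and a flat prior, (1) is the universal portfolio of Cover (1991). Blum and Kalai (1999) bound its cumulative regret by shrinking the simplex toward the competitor. The implication from (a) to (b) in Theorem 1 comes from differentiating that argument. Passing from a leave-one-out bound to an expected loss by exchangeability is a standard step (Forster and Warmuth, 2002). For point-mass models and a flat prior, (6) is the known bound for Laplace's rule of succession (Kamath et al., 2015). Fogel and Feder (2025) study leave-one-out regret for individual sequences. We know of no earlier equivalence between prediction bounds and the unimodality of Olshen and Savage (1970). The form of (4) resembles the encompassing mixture that Kamary et al. (2014) use for testing.

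Kleijn and van der Vaart (2006) prove contraction of misspecified posteriors under entropy and prior mass conditions, and show the role of convexity. Tempering the likelihood removes the need for entropy conditions (Zhang, 2006; Grünwald and Mehta, 2020). The proof of Theorem 3 borrows localization and exponential moment arguments from this literature, and a comparison of Kullback–Leibler and Hellinger losses as in Birgé and Massart (1998). Its use of the best point on a segment is inspired by the star algorithm of Audibert (2007). The progressive mixture rule in Theorem 5 is due to Barron (1987), Yang (2000) and Catoni (2004).

Logarithmic losses are known for consistent model selection and for Bayesian model averaging with standard priors (Yang, 2005; van Erven et al., 2012). In well-specified problems, a better prior can remove such losses (Ghosal et al., 2008). For normal means with known covariance, a shrinkage prior even dominates the flat prior in prediction (Komaki, 2001). Theorem 4 differs from the earlier negative results by covering every prior, so that neither remedy is available for stacking.

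## 5. Examples

### 5.1. Partial pooling across cells

Let cell $j$ have probability $f_j$. Let $\Delta_j(\mathbf u)$ be the conditional elpd lost in that cell by using $\mathbf u\in\mathcal S_K$ in place of the cell's own best weights. For each $B\subset\{1,\dots,J\}$, take the class of weights that are free on $B$ and share one value elsewhere, with $L_B=1+|B|\log J$. Integrating (8) over $\tau$ and enlarging $C$ gives
$$\mathrm{regret}(P)\le\inf_{\mathbf u\in\mathcal S_K}\sum_{j=1}^J\min\Big\{f_j\Delta_j(\mathbf u),\ \frac{C\lambda(K+\log J)}n\Big\}+\frac{C\lambda(K+\log\lambda)}n .$$
Each cell contributes the smaller of the cost of pooling it and the cost of fitting it separately.

### 5.2. Continuous inputs

Let $f_1,\dots,f_M$ be nonnegative features that sum to one, such as B-splines. Put $\mathbf w(x)=\sum_mf_m(x)\beta_m$, with independent flat priors on $\beta_m\in\mathcal S_K$. This is a Bayesian form of feature-weighted linear stacking (Sill et al., 2009). By (3) and (7), its expected loss against the best coefficients is at most $M(K-1)/(n+1)$, for any input distribution and any collinearity among features or models.

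### 5.3. A new cell

Suppose that $J$ observed cells and one new cell are exchangeable, with $r$ observations each. A population distribution $G$ for the cell weights gives a cell's data the density $\int\prod_{i=1}^rp_{\mathbf w}(z_i)\,dG(\mathbf w)$.

This density is a mixture of $K^r$ product models. The mixture weights are the moments of $G$ of degree $r$, and they range over a compact convex set of dimension $d=\binom{r+K-1}{K-1}-1$. Put a flat prior on that set and apply Theorem 1 with whole cells as observations. The expected joint log score of the new cell is then within $d/(J+1)$ of its value under the best $G$. For two models the bound is $r/(J+1)$. No random-effects model needs to be true.

## 6. Discussion

### 6.1. Reusing the training data

In practice, $p_k(y_i|x_i)$ is replaced by a leave-one-out density $p_{k,-i}$. Inequality (5) holds for any nonnegative array with nonzero rows, so it applies to these values too. With an anchored prior, it shows that the leave-one-out score of the stacked model, as defined by Yao et al. (2021, Section 6.3), is at least the *maximized* complete-pooling objective minus $K$. Our out-of-sample statements, however, require models fitted on separate data. We do not bound the additional effect of refitting them.

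### 6.2. Scope of the results

The converse in Theorem 1 concerns the ratio bound (6) over all exchangeable laws. We do not claim that (7) alone forces unimodality. The prior in Theorem 3 depends on $n$, and we have not studied its computation. The constants in Theorems 3 and 4 are very crude, so these theorems describe rates and give no numerical guidance at ordinary sample sizes. Theorems 1 and 2 have usable constants, and anchoring requires only one extra simplex parameter in an existing program.

# Appendix

## A. A theoretical example

This example underlies Theorem 4. Let $e_1,e_2,e_3$ be unit vectors in $\mathbb R^2$ that sum to zero. Let the outcome space $\mathcal Y$ be their convex hull, a triangle that contains the centered disc of radius $1/2$. With respect to the uniform distribution on $\mathcal Y$, define
$$p_k(y|x)=1+e_k\cdot y\in[1/2,2].$$
The weights in cell $j$ correspond to the point $\theta_j=\sum_kw_k(j)e_k\in\mathcal Y$, and $p_{\mathbf w}(j,y)=1+\theta_j\cdot y$. The input is uniform on the cells. Put $\nu=n/J$, $c=10^{-5}$ and $\gamma=c(\log\nu)/\nu$. We use two families of distributions.

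*Identical cells.* Under $P_q$, $0\le q\le1$, the outcome is independent of $x$. It is uniform on $\{e_1,e_2,e_3\}$ with probability $q$, and is $0$ otherwise. Since $\mathrm Ey=0$, Jensen's inequality shows that $\theta_j=0$ is optimal in every cell.

*Different cells.* For each $j$, take a unit vector $a_j$, and let $b_j$ be its rotation by a right angle. Under $P^a$, given $x=j$, the outcome is $b_j/2$ with probability $\gamma$, and is each of $\pm a_j/2$ with probability $(1-\gamma)/2$. The expected log density in cell $j$ is
$$\frac{1-\gamma}2\log\Big(1-\frac{(\theta_j\cdot a_j)^2}4\Big)+\gamma\log\Big(1+\frac{\theta_j\cdot b_j}2\Big).$$
It equals $\gamma\log(5/4)$ at $\theta_j=b_j/2$ and never exceeds $\gamma|\theta_j|/2$. Writing $\bar\theta_j$ for the posterior mean, we get
$$\mathrm{regret}(P^a)\ge\gamma\Big(\log\frac54-\frac1{2J}\sum_j\mathrm E|\bar\theta_j|\Big). \tag{9}$$

A prior that does well under every $P_q$ must have substantial mass near $\theta=0$. Under $P^a$, the common outcomes show precisely that $\theta_j\cdot a_j\approx0$, which the posterior takes as strong evidence for pooling. The rare outcomes show that $\theta_j\cdot b_j$ should be large, but they cannot outweigh that evidence. A prior could avoid this error for one known set of directions $a_j$. It cannot do so for all directions at once.

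## B. Proofs of theorems

### Proof of Theorem 1

For a polynomial $f$ in the weights at finitely many inputs, define
$$f_t(\mathbf w)=f\big(\mathbf u+t(\mathbf w-\mathbf u)\big),\qquad\mathcal A(f)=\int\big[Df(\mathbf w)+\nabla f(\mathbf w)\cdot(\mathbf w-\mathbf u)\big]\,d\Pi .$$
Differentiation gives
$$\frac d{dt}\Big(t^D\int f_t\,d\Pi\Big)=t^{D-1}\mathcal A(f_t). \tag{10}$$
Let $\Lambda$ be the likelihood of $N$ observations, and let $Z_{-i}$ be the marginal likelihood without observation $i$. Each factor of $\Lambda$ is linear in $\mathbf w$, and $p_{\bar{\mathbf w}_{-i}}(z_i)=Z/Z_{-i}$. Hence
$$\mathcal A(\Lambda)=DZ+\sum_{i=1}^N\big(Z-p_{\mathbf u}(z_i)Z_{-i}\big)=Z\Big(N+D-\sum_{i=1}^N\frac{p_{\mathbf u}(z_i)}{p_{\bar{\mathbf w}_{-i}}(z_i)}\Big). \tag{11}$$

*(a) implies (b).* By (2), $t^D\int\Lambda_t\,d\Pi$ attains its maximum over $(0,1]$ at $t=1$. Its derivative there is nonnegative, so (10) and (11) give (5).

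*(b) is equivalent to (c).* For $N=n+1$ exchangeable observations, the terms of (5) have the same expectation, which gives (6). Conversely, apply (6) to a uniformly random ordering of a fixed data set.

*(b) implies (a).* Fix $J$ distinct inputs, and take the models $p_k(y|x)=\mathbb 1(y=k)$ on $\{1,\dots,K\}$. Every nonconstant monomial in the $JK$ weights is then the likelihood of some data set. By (11), $\mathcal A$ is nonnegative on these monomials. Also $\mathcal A(1)=D\ge0$.

Let $f$ be a polynomial that is nonnegative on $\mathcal S_K^J$. Its Bernstein polynomial is $B_Mf(\mathbf w)=\mathrm Ef(\mathbf c/M)$, where the rows of $\mathbf c$ are independent multinomial vectors with $M$ trials and probabilities given by the rows of $\mathbf w$. This is a nonnegative combination of monomials, so $\mathcal A(B_Mf)\ge0$.

By the formula for multinomial factorial moments, $B_Mf$ agrees on $\mathcal S_K^J$ with a polynomial of degree at most $\deg f$ whose coefficients converge to those of $f$. The functional $\mathcal A$ depends only on values on $\mathcal S_K^J$. Therefore $\mathcal A(f)\ge0$.

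The same conclusion applies to $f_t$. Integrating (10) from $t$ to $1$ proves (2) for $f$. By uniform approximation, (2) holds for all continuous $f\ge0$ on $\mathcal S_K^J$. It is thus an inequality between two finite Borel measures, and holds for all measurable $f\ge0$. $\square$

### Proof of Theorem 2

Given $\mathbf v$, the weight function (4) is affine in $(\mu,\sigma)$, which is uniform on a $K$-dimensional simplex. A constant $\mathbf u$ corresponds to the point $(\mathbf u,0)$. By (3), inequality (2) holds conditionally on $\mathbf v$ with $D=K$. Integrate over $\mathbf v$ and apply Theorem 1.

The one-step-ahead log scores sum to $\log Z$. Since $p_{\mathbf w}\ge\sigma p_{\mathbf v}$ and $\sigma\sim\mathrm{Beta}(1,K)$,
$$Z\ge\mathrm E(\sigma^n)\int\Lambda\,d\Pi_0=\binom{n+K}K^{-1}\int\Lambda\,d\Pi_0\ge(n+1)^{-K}\int\Lambda\,d\Pi_0.\qquad\square$$

### Three lemmas

From now on the data are IID, and $R=-\mathrm{elpd}\ge0$. Lemmas 1 and 3 are standard, and we include their short proofs.

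**Lemma 1.** *If $R$ is finite somewhere on a convex class $\mathcal C$, then it has a minimizer $\mathbf u$ on $\mathcal C$, and $\mathrm E[p_{\mathbf w}/p_{\mathbf u}]\le1$ for all $\mathbf w\in\mathcal C$.*

*Proof.* By Fatou's lemma, $R$ is lower semicontinuous, so a minimizer exists. It has $p_{\mathbf u}>0$ almost surely. With $\rho=p_{\mathbf w}/p_{\mathbf u}$, optimality gives $\mathrm E[t^{-1}\log(1+t(\rho-1))]\le0$. For $t\le1/2$ the integrand is at least $-2\log2$, and it increases to $\rho-1$ as $t\downarrow0$. Apply monotone convergence. $\square$

The next lemma gives an exponential tail bound for the ordinary posterior. Its key step is that unimodality bounds this posterior by a constant multiple of a tempered one.

**Lemma 2.** *In the setting of Lemma 1, let $\Pi$ be a prior on $\mathcal C$ that is $D$-unimodal about every member of $\mathcal C$. Put $h(\mathbf w)=1-\mathrm E\sqrt{p_{\mathbf w}(\tilde z)/p_{\mathbf u}(\tilde z)}$. Then*
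$$\mathrm E\exp\big(nh(\bar{\mathbf w}_n)/4\big)\le8^{D/2}.$$

*Proof.* Let $r(\mathbf w)=\Lambda(\mathbf w)/\Lambda(\mathbf u)$, and let $\mathbf w^*$ maximize $r$ on $\mathcal C$. Put
$$I=\int\sqrt r\,d\Pi,\qquad U=\int\sqrt r\,e^{nh/2}\,d\Pi,\qquad M=\int e^{-nh/2}\,d\Pi .$$
The arithmetic–geometric mean inequality gives $r((\mathbf w+\mathbf w^*)/2)\ge\sqrt{r(\mathbf w)r(\mathbf w^*)}$. By unimodality about $\mathbf w^*$, we obtain $\int r\,d\Pi\ge2^{-D}\sqrt{r(\mathbf w^*)}\,I$. The posterior density therefore satisfies $r/\int r\,d\Pi\le2^D\sqrt r/I$. Since $h$ is convex,
$$\exp\big(nh(\bar{\mathbf w}_n)/2\big)\le2^D\,U/I. \tag{12}$$
Independence gives $\mathrm EU=\int(1-h)^ne^{nh/2}\,d\Pi\le M$.

To bound $\mathrm E(1/I)$, we use
$$\frac2{\sqrt{3+a^2}}\le1+\frac{1-a}2+\frac{a^2-1}8,\qquad a\ge0 .$$
The two sides have equal values and derivatives at $a=1$. The second derivative on the right is $1/4$. On the left it is $(4a^2-6)(3+a^2)^{-5/2}\le1/4$, because $(3+a^2)^{5/2}\ge16a^2$.

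Take $a^2=p_{\mathbf w}/p_{\mathbf u}$ and write $r_1(\mathbf w)=r((3\mathbf u+\mathbf w)/4)$. By Lemma 1, $\mathrm E\,r_1^{-1/2}\le(1+h/2)^n\le e^{nh/2}$. Unimodality about $\mathbf u$ and the Cauchy–Schwarz inequality give
$$\frac1I\le\frac{4^D}{\int\sqrt{r_1}\,d\Pi}\le\frac{4^D}{M^2}\int r_1^{-1/2}e^{-nh}\,d\Pi .$$
Hence $\mathrm E(1/I)\le4^D/M$. Take square roots in (12) and use $\mathrm E\sqrt{U/I}\le\sqrt{\mathrm EU\cdot\mathrm E(1/I)}$. $\square$

**Lemma 3.** *Let $\xi_1,\dots,\xi_n$ be IID copies of $\xi$, where $|\xi|\le2\lambda$, $\lambda\ge1$ and $\mathrm Ee^{-\xi}\le1$. Each of the two inequalities*
$$\tfrac12n\,\mathrm E\xi-8\lambda\tau\le\sum_i\xi_i\le\tfrac32n\,\mathrm E\xi+8\lambda\tau$$
*holds with probability at least $1-e^{-\tau}$.*

*Proof.* Let $\psi(a)=e^{-a}-1+a$ and $\eta=1/(8\lambda)$. For $\xi<0$, comparing power series gives $\psi(\pm\eta\xi)\le\eta^2\psi(\xi)$. For $0\le\xi\le2\lambda$, we have $\psi(\xi)\ge\xi^2/(2+\xi)\ge\xi^2/(4\lambda)$ and $\psi(\pm\eta\xi)\le\eta^2\xi^2$. In both cases $\psi(\pm\eta\xi)\le\eta\psi(\xi)/2$.

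Since $\mathrm E\psi(\xi)\le\mathrm E\xi$, it follows that $\mathrm Ee^{-\eta\xi}\le1-\eta\mathrm E\xi/2$ and $\mathrm Ee^{\eta\xi}\le1+3\eta\mathrm E\xi/2$. Apply Markov's inequality to $\exp(\mp\eta\sum_i\xi_i)$. $\square$

### Proof of Theorem 3

We split the prior into unimodal pieces and show that every piece with noticeable posterior probability predicts well. We may assume $R(\mathbf u)<\infty$. Note that $\lambda>1$.

*Step 1: a lower bound on marginal likelihoods.* Fix $S$. Parametrize $\mathcal W_S$ affinely by $\beta$ in a convex body $B\subset\mathbb R^d$, where $d\le\kappa_S$; set $\mathrm{vol}(B)=1$ if $d=0$. The weight function (4) is affine in
$$\theta=(\mu_1,\dots,\mu_{K-1},\sigma,\sigma\beta).$$
This parameter ranges over a compact convex set of dimension $K+d$ and volume $\mathrm{vol}(B)\,d!/(K+d)!$. Its image $\mathcal V_S$ is the convex hull of $\mathcal W_S$ and the constant weights. The density of $\theta$ is $K!\,\sigma^{-d}/\mathrm{vol}(B)$, which is at least $2^{-(K+d)}$ times the uniform density.

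Let $Z_S$ be the marginal likelihood given $S$, and let $\mathbf g\in\mathcal V_S$. Apply (2) to uniform $\theta$, about $\mathbf g$, with $t=1/(n+1)$. Since $\Lambda(\mathbf g+t(\mathbf w-\mathbf g))\ge(1-t)^n\Lambda(\mathbf g)$,
$$Z_S\ge e^{-1}(2n+2)^{-(K+d)}\Lambda(\mathbf g)\ge e^{-3\lambda(K+\kappa_S)}\Lambda(\mathbf g). \tag{13}$$

*Step 2: the pieces.* For $\ell=(S,j)$ with $j\ge1$, condition the prior on $S$ and on $2^{-j}\le\sigma\le2^{1-j}$. This event has probability at most $q_S\min(1,K2^{-j})$. The conditional prior lives on a convex class $\mathcal C_\ell\subset\mathcal V_S$.

Any two values $\sigma^\circ,\sigma$ in this range satisfy $\sigma^\circ+t(\sigma-\sigma^\circ)\le(2-t)\sigma\le\sigma/t$. So (3) holds with $b=d$, and the piece is $(K+2d)$-unimodal about every member of $\mathcal C_\ell$.

Write $Z_\ell$, $\bar{\mathbf w}_\ell$ and $\omega_\ell$ for the marginal likelihood, posterior mean and posterior probability of the piece. Then $\bar{\mathbf w}_n=\sum_\ell\omega_\ell\bar{\mathbf w}_\ell$. The class $\mathcal C_\ell$ contains a function with all weights at least $1/(2K)$. By Lemma 1, $R$ has a minimizer $\mathbf u_\ell$ on $\mathcal C_\ell$, and $\mathrm E[s/p_{\mathbf u_\ell}]\le2K$.

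*Step 3: comparison with the target.* For any $\mathbf w$, define $\mathbf w'$ by $w'_k=(1-1/n)w_k+1/(nK)$. Then
$$\Lambda(\mathbf w)\le4\Lambda(\mathbf w'),\qquad e^{-2\lambda}s\le p_{\mathbf w'}\le s,\qquad R(\mathbf w')\le R(\mathbf w)+2/n .$$
Jensen's inequality also gives $R(\mathbf u_\ell)-R(\mathbf u_\ell')\le\log\mathrm E[p_{\mathbf u'_\ell}/p_{\mathbf u_\ell}]\le1/n$.

Let $\mathbf g_\ell\in\mathcal V_{S\cup T}$ minimize $R$ on the segment from $\mathbf u'_\ell$ to $\mathbf u'$. Put
$$H_\ell=R(\mathbf u'_\ell)-R(\mathbf g_\ell)\ge0,\qquad G_\ell=R(\mathbf u')-R(\mathbf g_\ell)\ge0 .$$
Set $c_\ell=K+\kappa_S+2\log j$ and $\tau_\ell=c_\ell+\tau$. Since $\sum_me^{-\kappa_m}\le1/e$,
$$\sum_\ell e^{-c_\ell}\le e^{-2}e^{1/e}\pi^2/6<1/2 .$$
Let $h_\ell$ be the function $h$ of Lemma 2 for the piece $\ell$. Each of the following four inequalities fails with probability at most $e^{-\tau_\ell}$:
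$$Z_\ell\le e^{\tau_\ell}\Lambda(\mathbf u_\ell),\qquad nh_\ell(\bar{\mathbf w}_\ell)\le13\tau_\ell, \tag{14}$$
$$\log\frac{\Lambda(\mathbf g_\ell)}{\Lambda(\mathbf u'_\ell)}\ge\frac n2H_\ell-8\lambda\tau_\ell,\qquad\log\frac{\Lambda(\mathbf g_\ell)}{\Lambda(\mathbf u')}\le\frac{3n}2G_\ell+8\lambda\tau_\ell . \tag{15}$$
The first follows from Lemma 1 and Markov's inequality. The second follows from Lemma 2 with $D\le2c_\ell$. The last two follow from Lemma 3, whose moment condition is Lemma 1 applied to the segment. We work on the event that all four hold for every $\ell$, which has probability at least $1-2e^{-\tau}$.

*Step 4: posterior probabilities.* Inequalities (14) and (15) give
$$Z_\ell\le\Lambda(\mathbf g_\ell)\exp(-nH_\ell/2+10\lambda\tau_\ell).$$
Put $\Gamma=(A+3)\lambda\kappa_T$. We bound $Z$ from below in two ways. Using $Z\ge q_{S\cup T}Z_{S\cup T}$ and (13) at $\mathbf g_\ell$,
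$$\log\omega_\ell\le-nH_\ell/2+13\lambda\tau_\ell+\Gamma .$$
Using $Z\ge q_TZ_T$, (13) at $\mathbf u'$, and (15),
$$\log\omega_\ell\le3nG_\ell/2-A\lambda\kappa_S-j\log2+22\lambda\tau_\ell+\Gamma .$$
Call a piece *heavy* if $\omega_\ell\ge e^{-c_\ell-\lambda}$. The other pieces have total posterior probability at most $1/n$. A heavy piece has $\log\omega_\ell\ge-2\lambda\tau_\ell$, so the two displays imply
$$n(H_\ell-G_\ell)\le46\lambda\tau_\ell+3\Gamma-\tfrac23(A\lambda\kappa_S+j\log2). \tag{16}$$

*Step 5: the log score.* Let $\delta=e^{-3\lambda}$ and $R_\delta(\mathbf w)=-\mathrm E\log(p_{\mathbf w}/s+\delta)$. This function is convex and at most $3\lambda$.

Append any point $z$ to the data and apply (5) with equal weights and $D=K$. Keeping only the term for $z$ gives
$$p_{\bar{\mathbf w}_n}(z)\ge\frac{s(z)}{K(n+K+1)}\ge e^{-2\lambda}s(z).$$
Consequently
$$R(\bar{\mathbf w}_n)\le R_\delta(\bar{\mathbf w}_n)+\frac1n\le\sum_\ell\omega_\ell R_\delta(\bar{\mathbf w}_\ell)+\frac1n . \tag{17}$$

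For $a\ge0$ we have $-\log(a^2+\delta)\le2(1-a)+12\lambda(1-a)^2$. When $a<1/2$, this holds because the left side is at most $3\lambda$. When $a\ge1/2$, it follows from $-\log a\le1/a-1$.

Take $a^2=p_{\mathbf w}/p_{\mathbf u_\ell}$ with $\mathbf w\in\mathcal C_\ell$. Lemma 1 gives $\mathrm E(1-a)^2\le2h_\ell(\mathbf w)$. Since $s\ge p_{\mathbf u_\ell}$,
$$R_\delta(\mathbf w)-R(\mathbf u_\ell)\le-\mathrm E\log(a^2+\delta)\le26\lambda h_\ell(\mathbf w).$$
For a heavy piece, (14) and (16) now yield
$$n\big(R_\delta(\bar{\mathbf w}_\ell)-R(\mathbf u')\big)\le338\lambda\tau_\ell+1+n(H_\ell-G_\ell)\le385\lambda\tau_\ell+3\Gamma-400\lambda\kappa_S-0.46j .$$
After substituting for $\tau_\ell$, the coefficient of $\kappa_S$ is negative. The terms in $j$ satisfy $770\lambda\log j-0.46j\le770\lambda\log(1700\lambda)$. The right side is therefore at most $C_0\lambda(K+\kappa_T+\log\lambda+\tau)$ for an absolute constant $C_0$.

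The remaining pieces contribute at most $3\lambda/n$ to $\sum_\ell\omega_\ell(R_\delta(\bar{\mathbf w}_\ell)-R(\mathbf u'))$. Together with (17) and $R(\mathbf u')\le R(\mathbf u)+2/n$, this proves (8). $\square$

### Proof of Theorem 4

We use the example of Appendix A. Throughout, $\nu=n/J$ exceeds a sufficiently large absolute constant $\nu_0$.

*Step 1: small regret forces a large marginal likelihood.* Let $F(q)=-\mathrm E\log Z$ for $n+1$ observations from $P_q$. An outcome $y=0$ has likelihood one, so $F(0)=0$.

Give each observation its own value of $q$, differentiate in each value, and sum. This gives
$$F'(q)=-(n+1)\,\mathrm E\log(1+\bar\theta_{\tilde x}\cdot\tilde y),$$
where $\bar\theta$ is based on $n$ observations from $P_q$, and $(\tilde x,\tilde y)\sim P_1$ independently. For $q>0$ the right side equals $(n+1)\,\mathrm{regret}(P_q)/q$. It is also at most $(n+1)\log2$. By the hypothesis of the theorem,
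$$F(1)\le(n+1)\int_0^1\min\Big(1,\frac c{\nu q}\Big)dq\le2cJ\Big(1+\log\frac\nu c\Big)\le4cJ\log\nu .$$

*Step 2: transfer to $P^a$.* Draw $n$ observations from $P^a$. Let $\Lambda^\circ$ be the likelihood of the outcomes $\pm a_j/2$ alone, and let $Z^\circ=\int\Lambda^\circ d\Pi$. This is the marginal likelihood of $n+1$ independent observations, obtained by replacing each rare outcome by $0$ and appending a uniform input with outcome $0$. All these outcomes have mean zero given their inputs. In particular, $\mathrm EZ^\circ=1$.

A marginal likelihood is affine in each outcome, so its negative logarithm is convex in each outcome. Replace each outcome in turn by a random vertex of $\mathcal Y$ whose conditional mean is that outcome. This cannot decrease the expected negative logarithm. Given the input, the new vertex has mean zero, and so it is uniform on $\{e_1,e_2,e_3\}$. Hence $-\mathrm E\log Z^\circ\le F(1)$. Since $\mathrm E(\log Z^\circ)_+\le\mathrm EZ^\circ=1$,
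$$\mathrm E(-\log Z^\circ)_+\le5cJ\log\nu . \tag{18}$$

*Step 3: the posterior stays near zero.* Choose the $a_j$ independently and uniformly on the unit circle, and include them in all probabilities below. Let $N^*$ be the number of rare outcomes. In cell $j$, let $N_j$ be the number of outcomes $\pm a_j/2$, and let $B_j$ be the sum of their signs. These counts and sums are jointly independent of the directions.

From $\log(1+z)\le z-z^2/3$ for $|z|\le1/2$, and with the convention $0/0=0$,
$$\log\Lambda^\circ\le\sum_j\Big(\frac{B_j\,\theta_j\cdot a_j}2-\frac{N_j(\theta_j\cdot a_j)^2}{12}\Big)\le Q-\sum_j\frac{N_j(\theta_j\cdot a_j)^2}{24},\qquad Q=\sum_j\frac{3B_j^2}{2N_j}.$$
Let $\mathcal E$ be the set of weights with $|\theta_j|\ge1/8$ in at least $J/8$ cells. Each rare outcome has likelihood in $[1/2,3/2]$. Therefore
$$\Pi(\mathcal E\mid\text{data})\le\frac{3^{N^*}e^QV}{Z^\circ},\qquad V=\int_{\mathcal E}\prod_j\exp\Big(-\frac{N_j(\theta_j\cdot a_j)^2}{24}\Big)d\Pi . \tag{19}$$
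We have $\mathrm EN^*=cJ\log\nu$ and $\mathrm EQ\le3J/2$. By these bounds, (18) and Markov's inequality, each of
$$N^*\le100cJ\log\nu,\qquad Q\le150J,\qquad-\log Z^\circ\le500cJ\log\nu$$
fails with probability at most $0.01$.

The count $N_j$ has mean at least $\nu/2$ and variance at most $\nu$, so $\Pr(N_j<\nu/4)\le16/\nu$. Except with probability $256/\nu\le0.01$, at most $J/16$ cells have $N_j<\nu/4$.

Condition on such counts. Each point of $\mathcal E$ has at least $J/16$ cells with both $|\theta_j|\ge1/8$ and $N_j\ge\nu/4$. A uniform angle $\phi$ satisfies $\mathrm Ee^{-t\sin^2\phi}\le t^{-1/2}$, because $\sin\phi\ge2\phi/\pi$ on $[0,\pi/2]$. The factor of each such cell in $V$ therefore has expectation at most $(6144/\nu)^{1/2}\le\nu^{-1/4}$. The other factors are at most one. By independence, the conditional expectation of $V$ is at most $\nu^{-J/64}$. Hence $V\le100\nu^{-J/64}$, except with conditional probability $0.01$.

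With probability at least $0.95$, all five bounds hold, and (19) gives
$$\Pi(\mathcal E\mid\text{data})\le100\,e^{150J}\nu^{-J(1/64-610c)}\le0.01 .$$
The last inequality holds for all $J\ge1$ when $\nu_0$ is large, since $610c<1/64$. Thus $\mathrm E\,\Pi(\mathcal E\mid\text{data})\le0.06$.

*Step 4: the regret.* The average $J^{-1}\sum_j|\theta_j|$ is at most $1/4$ outside $\mathcal E$, and at most $1$ everywhere. Hence $J^{-1}\sum_j\mathrm E|\bar\theta_j|\le0.31$. By (9), the regret averaged over the directions is at least $(\log(5/4)-0.155)\gamma>0.06\gamma$. Some choice of directions attains this bound, which proves the theorem with $c'=0.06c$. $\square$

### Proof of Theorem 5

Let $\bar{\mathbf w}_{m,i}$ be the posterior mean from the first $i$ observations, under the flat prior on the convex hull of $\mathcal W_m$ and the equal-weight function. This class has dimension at most $d_m+1$. Put $n_0=\lfloor n/2\rfloor$. For $n_0\le i\le n$, define
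$$\hat{\mathbf w}_i=\sum_m\omega_{m,i}\bar{\mathbf w}_{m,i},\qquad\omega_{m,i}\propto e^{-L_m}\prod_{r=n_0}^{i-1}p_{\bar{\mathbf w}_{m,r}}(z_{r+1}),\qquad\sum_m\omega_{m,i}=1 .$$
Let $\hat{\mathbf w}$ be the average of $\hat{\mathbf w}_{n_0},\dots,\hat{\mathbf w}_n$. With $z_{n+1}=\tilde z$, the normalizing constants telescope. For every $m$ this gives
$$\sum_{i=n_0}^n\log p_{\hat{\mathbf w}_i}(z_{i+1})\ge\sum_{i=n_0}^n\log p_{\bar{\mathbf w}_{m,i}}(z_{i+1})-L_m .$$
Subtract $\sum_i\log s(z_{i+1})$ from both sides and take expectations. Concavity of elpd and (7) show that, for every $\mathbf u\in\mathcal W_m$,
$$\mathrm E\,\mathrm{elpd}(\hat{\mathbf w})\ge\mathrm{elpd}(\mathbf u)-\frac{d_m+1}{n_0+1}-\frac{L_m}{n-n_0+1}\ge\mathrm{elpd}(\mathbf u)-\frac{2\kappa_m}{n+1}.\qquad\square$$
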